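\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[left=3.2cm,right=3.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{construction}[equation]{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\S}{\mathbb{S}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\GL}{GL}
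\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tmf}{tmf}
\DeclareMathOperator{\Tmf}{Tmf}
\DeclareMathOperator{\TMF}{TMF}

\begin{document}
\title{Equivariant Connective Models for\\ Topological Modular Forms of Level $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We refine $\tmf_1(n)$ and $\tmf(n)$ to normed ring spectra for the groups $(\Z/n)^\times$ and $\GL_2(\Z/n)$ and determine all of their slices. More generally, we characterize the level structures and groups of symmetries that admit such a connective model. The criterion involves lifts of the Hasse invariant, and it fails for a torsionfree congruence subgroup of level $905$.
\end{abstract}

\tableofcontents

\section{Introduction}
A ring of modular forms of level $n$ comes with symmetries. The diamond operators give an action of $(\Z/n)^\times$ on forms for $\Gamma_1(n)$, and all of $\GL_2(\Z/n)$ acts on forms for $\Gamma(n)$. A good topological analogue of such a ring should therefore be an equivariant ring spectrum. Its slices, in the sense of Hill, Hopkins and Ravenel \cite{HHR}, should be determined by the modular forms and the group action on them.

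Hill and Lawson \cite{HL} constructed $E_\infty$-rings $\Tmf_1(n)$ and $\Tmf(n)$ on which these groups act. Besides the holomorphic modular forms, their homotopy contains classes in odd degrees at most $1$. Building on an idea of Lawson \cite{Law}, Meier removed these classes and obtained connective $E_\infty$-rings $\tmf_1(n)$ and $\tmf(n)$. His main theorem \cite[Theorem 1.1]{Mei} also makes $\tmf_1(n)$ a genuine spectrum for the subgroup $\{\pm1\}\subset(\Z/n)^\times$ and, using \cite{MeiLevel}, identifies its slices. The case $n=3$ goes back to Hill and Meier \cite{HM}.

For larger groups, the $C_3$-slices of $\tmf(2)$ were computed by Wilson (see \cite[Section 5]{HSW}), and the $C_4$-slices of a close relative of $\tmf_1(5)$ are described in \cite{HHRC4}. Quinn and Zhu \cite{QZ} use $\tmf_1(n)$ as a $(\Z/n)^\times$-equivariant ring in their refinement of the orientations of Meier and Senger \cite{Sen}. To our knowledge, the slices for the full symmetry groups have not been determined at general level, and neither have those of height $2$ Lubin--Tate theory for the quaternion group.

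The answer is uniform. For a finite group $G$ and a $\Z[G]$-module $M$, let
\[\Theta_m(M)=\tau_{\geq m}F(EG_+,\Sigma^mHM)\]
be the slice $m$-connective cover of the cofree Eilenberg--MacLane spectrum. We call a $G$-spectrum $Y$ \emph{strongly even} if its odd slices vanish and the natural maps $\tau_{2k}Y\to\Theta_{2k}(\pi^e_{2k}Y)$ are equivalences. If $G=C_2$ acts on $\pi_{2k}^eY$ by $(-1)^k$, this is the notion of \cite{HM}. Our main result is proven in Section \ref{sec:standard}.

\begin{thm}\label{main}
Let $n\geq2$. There is a connective, strongly even, normed $(\Z/n)^\times$-ring spectrum $\tmf_1(n)$ with a normed map to $\Tmf_1(n)$ that identifies its underlying homotopy groups with $M_*(\Gamma_1(n);\Z[\frac1n])$. Thus its odd slices vanish and
\[\tau_{2k}\tmf_1(n)\simeq\Theta_{2k}\big(M_k(\Gamma_1(n);\Z[\tfrac1n])\big).\]
The space of all such rings over $\Tmf_1(n)$ is contractible. The same holds for $\tmf(n)$ and the group $\GL_2(\Z/n)$.
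\end{thm}

One can ask for this at every level structure. Let $n\geq3$, let $\Lambda\subset\Q$ be a subring containing $\frac1n$, and let $N\triangleleft K\subset\GL_2(\Z/n)$ be arbitrary subgroups. Then $G=K/N$ acts on
\[\Tmf(N)=\Tmf(n)_\Lambda^{hN}\qquad\text{and}\qquad M_*(N)=M_*(\Gamma(n);\Lambda)^N.\]
A \emph{connective model} for $(N,G)$ is a connective, strongly even, normed $G$-ring $R$ with a normed map $R\to\Tmf(N)$ inducing an isomorphism $\pi_{2*}^eR\to M_*(N)$. We call $N$ \emph{tame} if the stabilizer in $N$ of every geometric point of the modular curve $X(n)_\Lambda$ has order invertible at that point. A \emph{Hasse lift} is a weight $1$ form that reduces modulo $2$ to the Hasse invariant; if $\frac12\in\Lambda$, every weight $1$ form is one. We prove the following in Section \ref{sec:equivariant}.

\begin{thm}\label{classification}
A connective model for $(N,G)$ exists if and only if
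\begin{enumerate}[(a)]
\item $N$ is tame,
\item $M_1(N)$ contains a Hasse lift, and
\item for every involution $g\in G$, it contains a Hasse lift $f$ with $gf=-f$.
\end{enumerate}
In this case the space of connective models is contractible.
\end{thm}

It is natural to hope that tameness alone suffices. Theorem \ref{thm:905} shows that it does not.

\begin{thm}
Condition (a) does not imply (b), and (a) and (b) together do not imply (c). In fact, there is a torsionfree subgroup $\Gamma\subset\Gamma_0(905)$ of index $4$ such that $\eta\neq0$ in $\pi_1\Tmf(\Gamma)$.
\end{thm}

Most of the work goes into the slices of $\Tmf(N)$, which we compute in Theorem \ref{thm:slices} assuming only tameness. We first treat the stalks of $\OO^{top}$, where the relevant groups are $C_2$, $C_3$, $C_4$ and $Q_8$. Here we use Meier's theorem for $C_2$ and the known homotopy groups of $\TMF$ and $\TMF_0(5)$. We then glue over the $j$-line. Along the way we see that the periodic spectra $\TMF(n)$ are strongly even, and that the slices are not always built from slice cells and $H\ul\Z$ as in \cite{HHR} (Remark \ref{rem:LT}). Taking fixed points also provides a perfect $\tmf[\frac1n]$-module $\tmf_0(n)$ for every $n$ (Corollary \ref{cor:tmf0}).

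\subsection*{Conventions and notation}
We work $\infty$-categorically and write $\otimes$ for the smash product. All $G$-spectra are genuine. The underlying spectrum of $Y$ is $Y^e$, and a spectrum with $G$-action is regarded as a cofree $G$-spectrum. We write $\rho_H$ for the real regular representation of $H$, $\sigma$ for the sign representation of a group of order $2$, and $\ul M$ for the fixed point Mackey functor of a module $M$.

The symbols $Y\geq m$, $Y\leq m$, $\tau_{\geq m}$, $\tau_{\leq m}$ and $\tau_m$ refer to the slice filtration of \cite{HHR}. We use the following facts.
\begin{enumerate}[(F1)]
\item We have $Y\geq m$ if and only if $\Phi^HY$ is $\lfloor m/|H|\rfloor$-connective for all $H\subset G$. These spectra are generated under colimits and extensions by the $G_+\otimes_HS^{k\rho_H-1}$ with $k|H|-1\geq m$. See \cite{HY} and \cite{UllSlice}.
\item The slice tower commutes with restriction and induction, and $S^{\rho_G}\otimes-$ shifts it by $|G|$. The slice $\tau_0Y$ is the Eilenberg--MacLane spectrum of the image of $\ul\pi_0Y\to\ul{\pi_0^eY}$. See \cite[Section 4]{HHR}.
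\item A \emph{normed $G$-ring} is a $G$-$E_\infty$-ring spectrum, with all norms. The forgetful functor to $E_\infty$-rings with $G$-action has the right adjoint $F(EG_+,-)$, and the inclusion of connective normed rings has the right adjoint $\tau_{\geq0}$ (cf.\ \cite[Section 2]{HM}). The functor $\ul\pi_0$ from connective normed rings to Tambara functors has the Eilenberg--MacLane spectrum as its right adjoint \cite{UllTambara,CHLL}.
\end{enumerate}

\section{Strongly even $G$-spectra}
This section develops criteria for strong evenness that can be checked locally. Throughout, $G$ is a finite group.

Since $F(EG_+,\Sigma^mHM)\leq m$, the spectrum $\Theta_m(M)$ is an $m$-slice. If $m=k|G|$, then (F2) gives $\Theta_m(M)\simeq S^{k\rho_G}\otimes H\ul{M'}$, where $M'$ is the twist of $M$ by the orientation character of $k\rho_G$. For any $G$-spectrum $Y$, the map $\tau_mY\to F(EG_+,\tau_mY)$ factors through a map
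\begin{equation}\label{eq:sat}\tau_mY\to\Theta_m(\pi_m^eY).\end{equation}
We call $\tau_mY$ \emph{saturated} if this is an equivalence. So $Y$ is strongly even if and only if $\pi_*^eY$ is even and all slices are saturated.

For $W\geq m$ consider the map
\[e_W(Y)\colon[W,Y]^G\to\Hom_G(\pi^e_mW,\pi^e_mY).\]
It is bijective for $Y=\Theta_m(M)$. The next definition and lemma are variants of Wilson's slice spheres and their detection property \cite{Wil}.

\begin{defi}
An \emph{$m$-test object} is a finite $G$-spectrum $W\geq m$ such that $[W,\Sigma Y]^G=0$ for all $Y\geq m$.
\end{defi}

By (F2), test objects are preserved by restriction and induction, and $G_+\otimes_HS^{k\rho_H}$ is a $k|H|$-test object.

\begin{lemma}\label{lem:test}
If $Q\geq m$ and $[W,Q]^G=0$ for all $m$-test objects $W$, then $\Sigma^{-1}Q\geq m$.
\end{lemma}
\begin{proof}
By (F2) we may assume $m\geq0$. Put $d(L)=\lfloor m/|L|\rfloor$. Then (F1) shows that $Y^L$ is $d(L)$-connective whenever $Y\geq m$.

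Fix $H\subset G$. We build a finite based $H$-complex $W$, starting from $S^{d(H)}$ with trivial action. Running through the proper subgroups $L\subset H$ by decreasing order, we attach finitely many cells $H/L\times D^i$ with $i\leq d(L)$ so that $W^L$ becomes $(d(L)-1)$-connected. Then $W\geq m$ by (F1), and the bound on the cell dimensions makes $W$ a test object for $H$.

Let $\mathcal P$ be the family of proper subgroups of $H$. As $E\mathcal P_+\otimes Q\geq m$, the map
\[0=[W,Q]^H\to[W,\widetilde E\mathcal P\otimes Q]^H=\pi_{d(H)}\Phi^HQ\]
is onto. Now apply (F1).
\end{proof}

\begin{prop}\label{prop:criterion}
The slice $\tau_mY$ is saturated if and only if the following two conditions hold.
\begin{enumerate}
\item[$(\mathrm I_m)$] The restriction $\pi^H_{k\rho_H-1}Y\to\pi^e_mY$ is injective whenever $k|H|=m+1$.
\item[$(\mathrm S_m)$] The map $e_W(Y)$ is surjective for every $m$-test object $W$.
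\end{enumerate}
More precisely, let $Q$ be the cofiber of \eqref{eq:sat}. Then $(\mathrm I_m)$ is equivalent to $\Sigma^{-1}Q\leq m-1$, and $(\mathrm S_m)$ is equivalent to $\Sigma^{-1}Q\geq m$.
\end{prop}
\begin{proof}
Write $\Theta=\Theta_m(\pi_m^eY)$ and let $k|H|=m+1$. As $S^{-k\rho_H}\otimes\tau_{\geq m+1}Y$ is connective, we have $\pi^H_{k\rho_H-1}Y\cong\pi^H_{k\rho_H-1}\tau_mY$. Moreover $\pi^H_{k\rho_H}\Theta=0$, and $\pi^H_{k\rho_H-1}\Theta$ injects into $\pi_m^eY$. Hence the kernel in $(\mathrm I_m)$ is $\pi^H_{k\rho_H-1}\Sigma^{-1}Q$. Since $\Sigma^{-1}Q\leq m$, the first equivalence follows from (F1).

For a test object $W$, the map $[W,Y]^G=[W,\tau_{\geq m}Y]^G\to[W,\tau_mY]^G$ is onto and $[W,\Sigma\tau_mY]^G=0$. So the cokernel of $e_W(Y)$ is $[W,Q]^G$. As $Q\geq m$, the second equivalence follows from Lemma \ref{lem:test}.
\end{proof}

Condition $(\mathrm I_m)$ says that $e_W(Y)$ is injective for all finite sums $W$ of $m$-dimensional cells $G_+\otimes_HS^{k\rho_H-1}$. This class of spectra is also preserved by restriction.

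\begin{lemma}\label{lem:Sylow}
Let $Y$ be cofree and let $P\subset G$ be a subgroup whose index acts invertibly on $\pi_*^eY$. If $e_W(Y)$ is injective, or surjective, for the group $P$, then it is so for $G$.
\end{lemma}
\begin{proof}
The element $[G/P]$ of the Burnside ring acts on $Y$ by an underlying equivalence, hence by an equivalence. So $[W,Y]^G\to[W,Y]^P$ is injective. If a $P$-map realizes a $G$-homomorphism $\phi$, then its transfer realizes $[G:P]\phi$.
\end{proof}

\begin{lemma}\label{lem:pi1}
If $Z\leq1$, then $\pi_1^HZ\to\pi_1^eZ$ is injective for all $H\subset G$.
\end{lemma}
\begin{proof}
The cofiber of $H_+\otimes S^1\to S^1$ is $\geq2$ by (F1).
\end{proof}

Near degree zero, saturation can be deduced from integer-graded homotopy groups.

\begin{prop}\label{prop:small}
Let $Y$ be a cofree $G$-spectrum with $\pi_*^eY$ even. Assume that $(\mathrm I_m)$ holds for all $m$ and that $Y$ is strongly even for all proper subgroups. Then $\tau_mY$ is saturated in each of the following cases.
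\begin{enumerate}[(a)]
\item $m=0$, and $\pi_0^GY\to(\pi_0^eY)^G$ is onto.
\item $m=2$, $|G|\geq3$, and $\pi_0(\tau_{\geq2}Y^e)^{hG}\to H^2(G;\pi_2^eY)$ is onto.
\item $m=-2$, $|G|\geq2$, and $\pi_{-2}^GY\to\pi_{-2}^eY$ is injective.
\item $m=-4$, $|G|\geq4$, and $\pi_{-2}^GY=0$.
\end{enumerate}
\end{prop}
\begin{proof}
Case (a) follows from (F2). For the other cases, note that the odd slices of $Y$ vanish by Proposition \ref{prop:criterion}. The cofiber $Q$ of $\tau_mY\to\Theta=\Theta_m(\pi_m^eY)$ vanishes on proper subgroups, so $Q^G\simeq\Phi^GQ$. By the same proposition and (F1), it suffices to show $\pi_d^GQ=0$ for $d=\lfloor m/|G|\rfloor$.

In case (b) we have $d=0$. Put $Z=F(EG_+,\tau_{\geq2}Y^e)$. The map $\pi_0^GZ\to\pi_0^GY$ is injective because $\pi_1^eY=0$. Its image consists of classes with trivial underlying class, and by (F2) these come from $\tau_{\geq1}Y=\tau_{\geq2}Y$. So $\pi_0^G\tau_{\geq2}Y\to\pi_0^GZ$ is onto, and by the hypothesis so is the composite
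\[\pi_0^G\tau_{\geq2}Y\to\pi_0^G\tau_2Y\to\pi_0^G\Theta\to H^2(G;\pi_2^eY).\]
The last arrow is injective by Lemma \ref{lem:pi1}, applied to $\tau_{\leq1}F(EG_+,\Sigma^2H\pi_2^eY)$. Hence the middle arrow is onto. As $\tau_2Y$ is connective, $\pi_0^GQ=0$.

In cases (c) and (d) we have $d=-1$. As $\pi^G_{-1}\Theta=0$, the group $\pi_{-1}^GQ$ embeds into the kernel of $\pi^G_{-2}\tau_mY\to\pi^e_{-2}\tau_mY$. Consider the maps
\[\pi^G_{-2}Y\leftarrow\pi^G_{-2}\tau_{\geq m}Y\to\pi^G_{-2}\tau_mY.\]
The left one is injective because $\pi_{-1}^G\tau_{\leq m-1}Y=0$. The right one is onto because $\tau_{\geq m+1}Y=\tau_{\geq m+2}Y$ is $(-2)$-connective by (F1). In both cases the hypothesis now forces the kernel in question to vanish.
\end{proof}

\section{The slices of topological modular forms}
We now compute the slices of $T=\Tmf(N)$ for tame $N$. We keep $n\geq3$, $\Lambda$ and $G=K/N$ as in the introduction and localize everything at $\Lambda$.

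We recall the geometry from \cite{DR,KM}. The modular curve $X=X(n)$ is connected, smooth and projective over $\Lambda$. We have $H^0(X;\OO)=\Lambda[\zeta_n]$, on which $\GL_2(\Z/n)$ acts through the determinant, and $\omega^{2}\cong\Omega^1_X(\text{cusps})$. The map $j\colon X\to\P^1$ is finite and its geometric fibers are the orbits. The stabilizer of a cusp is conjugate to $\pm\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$. The stabilizer of any other geometric point is the automorphism group of its elliptic curve. Thus at a point of characteristic $p$, the Sylow $p$-subgroup of the stabilizer is
\begin{equation}\label{eq:Sylow}
Q_8\ \ (p=2,\ j=0),\qquad \{\pm1\}\ \ (p=2,\ j\neq0),\qquad C_3\ \ (p=3,\ j=0),
\end{equation}
and it is trivial in all other cases, by convention also for $p=0$.

By \cite{HL} there is a $\GL_2(\Z/n)$-equivariant \'etale sheaf $\OO^{top}$ of $E_\infty$-rings on $X$ with global sections $\Tmf(n)$. On affines it has even homotopy, with $\pi_{2k}=\omega^k$. The homotopy fixed points of $\Tmf(n)$ are the spectra $\Tmf(\Gamma)$ of the intermediate levels.

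Mathew and Meier proved that $\Tmf(n)^{t\GL_2(\Z/n)}=0$ \cite[Theorem 7.12]{MM}. Consequently, homotopy orbits and homotopy fixed points agree for every subgroup acting on an equivariant $\Tmf(n)$-module. In particular, homotopy fixed points commute with base change, $T^{tH}=0$ for all $H\subset G$, and all $T$-modules in $G$-spectra are cofree.

Let $U$ be one of $U_0=\P^1\setminus\{\infty\}$, $U_\infty=\P^1\setminus\{0\}$ and $U_{0\infty}=U_0\cap U_\infty$. Put $E_U=\OO^{top}(j^{-1}U)$ and $T_U=E_U^{hN}$, and abbreviate the latter to $T_0$, $T_\infty$ and $T_{0\infty}$. Then $T_0=\TMF(n)^{hN}$ and
\begin{equation}\label{eq:MV}T\simeq T_0\times_{T_{0\infty}}T_\infty.\end{equation}

\subsection{The reduction to stalks}
Write $E_x$ for the stalk of $\OO^{top}$ at a geometric point $x$. It is even periodic, and $\pi_0E_x$ is the strict henselization of $X$ at $x$. Let $P_x$ be the Sylow subgroup, for the characteristic of $x$, of the stabilizer of $x$ in $K$. If $N$ is tame, then $P_x$ embeds into $G$.

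\begin{lemma}\label{lem:stalks}
Let $N$ be tame. Then $\pi_*^eT_U=(\pi_*E_U)^N$. Moreover, let $W\geq m$ be a finite $G$-spectrum. If $e_W(E_x)$ is injective, or surjective, for the group $P_x$ at every $x$ over $U$, then so is $e_W(T_U)$.
\end{lemma}
\begin{proof}
Put $B=E_U^{h\GL_2(\Z/n)}$. Taking norms shows that the image of $\pi_0B\to\pi_0E_U$ contains a power of every function on $U$. So $\pi_0E_U$ is finite over $\pi_0B$. By \cite[Theorem 7.5.0.6]{HA}, each strict henselization of $\pi_0B$ is realized by a flat $B$-algebra $B'$. The source and target of $e_W$ commute with $-\otimes_BB'$, so it suffices to check the claims after each such base change.

A finite algebra over a henselian local ring is a product of local rings. Hence $E_U\otimes_BB'$ is a finite product of stalks $E_x$, which $K$ permutes. The stabilizer $I\subset K$ of a factor acts trivially on its residue field, so it is the stabilizer of $x$. It follows that $T_U\otimes_BB'$ is a finite product of $G$-spectra coinduced from the $I/(I\cap N)$-spectra $E_x^{h(I\cap N)}$.

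By tameness, $E_x^{h(I\cap N)}$ is an $I$-equivariant retract of $E_x$ with homotopy $(\pi_*E_x)^{I\cap N}$. This gives the first claim. The second follows from Lemma \ref{lem:Sylow}, applied to $P_x\subset I/(I\cap N)$.
\end{proof}

\subsection{The local argument}
We collect the known computations that we need. For (a) and (b) see \cite{Bau,BR,CDvN}, and for (a) also \cite{IKLRZ}. Part (c) is an instance of the gap phenomenon of \cite{HHR} and is contained in the computation of \cite{BO}; see also \cite{HHRC4,BBHS}.

\begin{thm}\label{thm:input}
The descent spectral sequence $E_2^{s,2k}=H^s(\MM_{ell};\omega^k)\Rightarrow\pi_{2k-s}\TMF$ has a horizontal vanishing line at a finite page, and $\pi_0\TMF=\Z[j]$.
\begin{enumerate}[(a)]
\item At the prime $2$, the class $\Delta^8$ is a permanent cycle, and $\pi_i\TMF_{(2)}=0$ for $i\equiv-1,-2\pmod{64}$. For $i\equiv0\pmod{64}$, the group $E_2^{2,i+2}$ consists of permanent cycles.
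\item At the prime $3$, the class $\Delta^3$ is a permanent cycle. For $s>0$ we have $E_2^{s,t}=0$ if $t\equiv2\pmod 6$, and $E_\infty^{s,s+i}=0$ if $i\equiv0,-1,-2\pmod{18}$. The group $\pi_3\TMF_{(3)}\cong\Z[j]/(3,j)$ is generated by $\alpha_1\in\pi_3\S$.
\item We have $\pi_{-1}\TMF_0(5)_{(2)}=0$.
\end{enumerate}
\end{thm}

To compare with the charts, note that the group $E_2^{2,i+2}$ in (a) is zero unless $i\equiv128\pmod{192}$. For $i=128$ it is generated by $\Delta^5c$, where $c$ detects $\epsilon\in\pi_8\S$, and this class survives to $\epsilon_5$. In (b), the classes of positive filtration on the $E_\infty$-page lie in the stems $3,10,13,20,27,30,37,40$ modulo $72$.

Let $x$ be a point with $j=0$ in characteristic $p\in\{2,3\}$. Let $I$ be its stabilizer in $\GL_2(\Z/n)$ and $P\subset I$ the Sylow $p$-subgroup. Let $B'$ be the $\TMF$-algebra realizing the strict henselization of $\Z[j]$ at $(p,j)$. As in the proof of Lemma \ref{lem:stalks}, the spectrum $\TMF(n)\otimes_{\TMF}B'$ is coinduced from $E_x$. So $E_x^{hI}\simeq B'$, and the homotopy fixed point spectral sequence for $I$ is the base change of the descent spectral sequence to $\pi_0B'$. The following splitting is well known.

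\begin{lemma}\label{lem:split}
Put $(e,d)=(3,64)$ if $p=2$ and $(e,d)=(4,18)$ if $p=3$. The homotopy fixed point spectral sequence of $E_x$ for $P$ is the direct sum of the shifts by $0,d,\dots,(e-1)d$ of the one for $I$.
\end{lemma}
\begin{proof}
The group $I/P$ is cyclic of order $e$ and acts faithfully on the fiber of $\omega$ at $x$. The spectral sequence for $I$ consists of the $I/P$-invariants of the one for $P$.

By Hensel's lemma, the unit $\Delta^{ed/24}$ has an $e$-th root $\delta\in\pi_dE_x$. The group $I$ acts on $\delta$ through a character with values in $\mu_e$. This character is trivial on $P$, and it is faithful on $I/P$ because $d/2$ is prime to $e$. As $\delta^e$ is an invertible permanent cycle, the equation $0=d_r(\delta^e)=e\delta^{e-1}d_r\delta$ shows inductively that $\delta$ is a permanent cycle for $P$. Multiplication by its powers identifies the invariants with the other eigenspaces of $I/P$.
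\end{proof}

\begin{prop}\label{prop:local}
Let $x$ be a geometric point of characteristic $p$, and let $P$ be any $p$-subgroup of its stabilizer in $\GL_2(\Z/n)$. Then $E=E_x$ is a strongly even $P$-spectrum.
\end{prop}
\begin{proof}
We use induction on $|P|$ and the list \eqref{eq:Sylow}. The trivial group is clear.

\emph{The group $C_2=\{\pm1\}$.} Here $p=2$ and $n$ is odd. A stalk of level $3$ is an equivariant retract of a stalk of level $9$, so we may assume $n\geq5$. After translating $x$, we may also assume that $X\to X_1(n)$ is \'etale at $x$. Choose $f\in\{c_4,\Delta\}$ not vanishing at $x$, and let $V\subset X_1(n)$ be its affine non-vanishing locus.

By \cite[Theorem 2.22]{Mei} and its proof, $\ul\pi_{k\rho-1}\Tmf_1(n)$ vanishes and $\ul\pi_{k\rho}\Tmf_1(n)$ is constant for $k\geq2$. So $f$ has an equivariant lift $\bar f$, and $\OO^{top}(V)\simeq\Tmf_1(n)[\bar f^{-1}]$ has these properties for all $k$. In particular $\pi_0\OO^{top}(V)^{hC_2}=\OO(V)$. We obtain $E$ from $\OO^{top}(V)$ by base change to a strict henselization of this ring. Thus $E$ has the same properties and is strongly even.

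\emph{Periodicity.} In the remaining cases $j(x)=0$. If $p=2$, the previous step gives a class in $\pi^{C_2}_\rho E$ whose underlying class is a unit. Multiplication by its norm is an equivalence $S^{\rho_P}\otimes E\simeq E$, as in \cite{HHR}. If $p=3$, the norm of a unit in $\pi_2E$ gives $S^{2\rho_P}\otimes E\simeq E$. So the slices are periodic, with period $4$, $8$ and $6$ for $C_4$, $Q_8$ and $C_3$.

\emph{Degree zero.} We verify the hypothesis of Proposition \ref{prop:small}(a). Put $O=\pi^e_0E$ and $Z=P\cap\{\pm1\}$, and let $t\in O$ lift a uniformizer of the discrete valuation ring $O/p$. Then $t$ lifts to $\pi_0^ZE$. Taking its norm shows that the image of $\pi_0^PE\to O^P$ contains $\nu=\prod_{g\in P/Z}gt$. This image is also a $\pi_0B'$-algebra.

The group $P/Z$ acts faithfully on $O/p$ and trivially on its residue field. So $\nu$ is a uniformizer of $(O/p)^P$. This ring is finite over $\pi_0B'$ with the same residue field, and is therefore generated by $\nu$ as an algebra. As $O^P/p$ embeds into it, Nakayama's lemma shows that $\nu$ also generates $O^P$. Hence $\pi_0^PE\to O^P$ is onto.

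\emph{The group $C_4$.} The subgroups of order $4$ in $I\cong\SL_2(\F_3)$ are conjugate, and each is the stabilizer of a line in the $5$-torsion of the supersingular curve. So $E^{hC_4}$ is a factor of $\TMF_0(5)\otimes_{\TMF}B'$, and $\pi_{-1}^PE=0$ by Theorem \ref{thm:input}(c). By periodicity and induction, $(\mathrm I_m)$ holds for all $m$. The group $H^2(C_4;\pi_2^eE)$ is a quotient of $(\pi_2^eE)^{C_4}$, which vanishes because $-1$ acts by $-1$. So Proposition \ref{prop:small} applies for $m=0,2$, and these are all even degrees up to periodicity.

\emph{The group $Q_8$.} By Lemma \ref{lem:split} and Theorem \ref{thm:input}(a), we have $\pi^P_{-1}E=\pi^P_{-2}E=0$, and $H^2(P;\pi_2^eE)$ consists of permanent cycles. These lift to $\pi_0(\tau_{\geq2}E^e)^{hP}$ because of the vanishing line. As before, $(\mathrm I_m)$ holds for all $m$. Proposition \ref{prop:small} applies for $m=-4,-2,0,2$, which suffices.

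\emph{The group $C_3$.} By Lemma \ref{lem:split} and Theorem \ref{thm:input}(b), the map $\pi_i^PE\to\pi_i^eE$ is injective for $i=0,-1,-2$, and the Tate cohomology of $P$ with coefficients in $\pi_2^eE$ vanishes. For the conditions $(\mathrm I_m)$ it remains to treat $\pi^P_\lambda E$, where $\lambda=\rho_P-1$.

Let $y\colon S^\lambda\to E$ have trivial underlying class. The sphere $S^\lambda$ is built from $S^0$ by attaching a free $1$-cell and a free $2$-cell. The restriction of $y$ to $S^0$ is zero by injectivity in degree $0$. As $\pi_1^eE=0$, the map $y$ factors through the top cell, where it is given by some $z\in\pi_2^eE$. The underlying class of $y$ is $(1+\gamma+\gamma^2)z=0$, for a generator $\gamma$ of $P$. So $z\in(1-\gamma)\pi_2^eE$ is a cellular coboundary, and $y=0$. Now Proposition \ref{prop:small} applies for $m=-2,0,2$, which finishes the proof.
\end{proof}

\begin{remark}\label{rem:LT}
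By Lemma \ref{lem:Sylow}, the stalk $E_x$ is strongly even for the whole stabilizer. The conditions of Proposition \ref{prop:criterion} persist under flat base change from $B'$ to its completion. So the Lubin--Tate theory of the supersingular curve over $\overline\F_2$ or $\overline\F_3$ is strongly even for the automorphism group of the curve.

For $P=Q_8$, the class $\Delta^5c$ and the proof of Proposition \ref{prop:small}(b) show that $\pi_0^P\tau_2E_x\neq0$. All $2$-dimensional slice cells for $Q_8$ are $1$-connective. Hence $\tau_2E_x$ is not the smash product of $H\ul\Z_{(2)}$ with a sum of slice cells.
\end{remark}

\subsection{The global argument}
\begin{prop}\label{prop:affine}
Let $N$ be tame. Then $T_0$, $T_\infty$ and $T_{0\infty}$ are strongly even. Moreover, $e_W(T_{0\infty})$ is bijective for every $m$-test object $W$ with $m$ even, and $\pi^H_{k\rho_H}T_{0\infty}=0$ if $k|H|$ is odd.
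\end{prop}
\begin{proof}
The first claim follows from Propositions \ref{prop:criterion} and \ref{prop:local} and Lemma \ref{lem:stalks}. For the other two it suffices to show that $e_W(E_x)$ is injective at all $x$ over $U_{0\infty}$, where $W=G_+\otimes_HS^{k\rho_H}$ in the last case. At these points $|P_x|\leq2$.

Let $m$ be even. For a group of order at most $2$, (F1) gives $\Sigma^{-1}\tau_{\geq m+2}E_x\geq m$. So there are no nonzero maps from $W$ to $\tau_{\geq m+1}E_x=\tau_{\geq m+2}E_x$, and $[W,E_x]^{P_x}$ injects into $[W,\Theta_m(\pi_m^eE_x)]^{P_x}$, as required.

If $k|H|$ is odd, then $G_+\otimes_HS^{k\rho_H}$ restricts to a sum of free $P_x$-cells of odd dimension. So it admits no nonzero map to $E_x$.
\end{proof}

To glue, we need a vanishing result that allows wild ramification.

\begin{lemma}\label{lem:H1}
Let $L\subset\GL_2(\Z/n)$ be any subgroup, $q\colon X\to X/L$ the map to the quotient scheme and $\chi\colon L\to\{\pm1\}$ a character. For $w\geq2$, the sheaf $\LL=(q_*\omega^w\otimes\chi)^L$ satisfies $H^1(X/L;\LL)=0$.
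\end{lemma}
\begin{proof}
The curve $X/L$ is connected, smooth and proper over $\Lambda$ \cite[Notes on Chapters 8 and 10]{KM}. So $q$ is finite flat and $\LL$ is the kernel of a map of vector bundles. Thus $\LL$ is reflexive of rank at most $1$ on a regular scheme, and is either zero or a line bundle. Assume the latter.

Work on a component of $X_{\overline\Q}$. At a point $y$, the map $q^*\LL\to\omega^w$ vanishes to order less than the ramification index $e_y$. Otherwise we could divide a local generator of $\LL$ by a uniformizer of $X/L$. As $\deg\omega^2>\deg\Omega^1_X$, the Riemann--Hurwitz formula gives
\[\deg q^*\LL\geq\deg\omega^w-\sum_y(e_y-1)>\deg\Omega^1_X-\sum_y(e_y-1)=\deg q^*\Omega^1_{X/L}.\]
Degrees are constant in smooth proper families. Hence $\deg\LL>\deg\Omega^1_{X/L}$ on every component of every geometric fiber. By Serre duality $H^1$ vanishes on all fibers, and so it vanishes over $\Lambda$.
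\end{proof}

\begin{thm}\label{thm:slices}
Let $N$ be tame. Then $\pi^e_{2k}T=M_k(N)$ and $\tau_{2k}T\simeq\Theta_{2k}(M_k(N))$ for all $k$. For $k\geq2$ we have $\tau_{2k-1}T=0$, and in particular $\pi^e_{2k-1}T=0$.
\end{thm}
\begin{proof}
The formula for $\pi_{2k}^eT$ follows from \eqref{eq:MV} and Lemma \ref{lem:stalks}.

Let $m$ be even, $W$ an $m$-test object and $\phi\in\Hom_G(\pi_m^eW,\pi_m^eT)$. By Proposition \ref{prop:affine}, we can realize $\phi$ by maps to $T_0$ and $T_\infty$, and these agree in $T_{0\infty}$. They glue to a map $W\to T$, which realizes $\phi$ because $\pi_m^eT$ injects into $\pi_m^eT_0$. This proves $(\mathrm S_m)$.

Now let $k|H|=m+1$, with $m$ arbitrary. A class in $\pi^H_{k\rho_H-1}T$ vanishes in $T_0$ and $T_\infty$ if $m$ is odd or if its underlying class is zero. It then comes from the cokernel of
\[\pi^H_{k\rho_H}T_0\oplus\pi^H_{k\rho_H}T_\infty\to\pi^H_{k\rho_H}T_{0\infty}.\]
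For $m$ even the target vanishes, which proves $(\mathrm I_m)$.

For $m=2w-1$, let $L\subset K$ be the preimage of $H$ and $\chi$ the orientation character of $k\rho_H$. By Proposition \ref{prop:affine}, the group $\pi^H_{k\rho_H}T_U$ surjects onto the sections of $\LL$ over $U$, and does so bijectively for $U=U_{0\infty}$. So the cokernel is the \v Cech cohomology group $H^1(X/L;\LL)$, which vanishes for $w\geq2$. Taking $H$ trivial gives $\pi_m^eT=0$ in these degrees. Proposition \ref{prop:criterion} now yields all claims.
\end{proof}

\section{The construction of connective models}
By Theorem \ref{thm:slices}, only the first slice prevents $\tau_{\geq0}T$ from being a connective model when $N$ is tame. We identify the obstructions to removing it and then remove it compatibly with the norms.

\subsection{Hopf maps and Hasse lifts}
For a group $C$ of order $2$, let $\bar\eta\in\pi_\sigma^C\S$ be the equivariant Hopf map and $a\in\pi^C_{-\sigma}\S$ the Euler class. Comparing degrees on underlying spheres and on fixed points gives
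\begin{equation}\label{eq:aeta}\tr_e^C(1)=2\pm a\bar\eta.\end{equation}

Suppose we are given a nullhomotopy of $\eta$ in an even ring spectrum $E$. It defines a map $\S/\eta\to E$, which extends to a complex orientation. The generator $v$ of $\pi_2(\S/\eta)\cong\pi_2MU\cong\Z$ therefore maps to a class congruent to $v_1$ modulo $2$. For $E=E_U$ this is a Hasse lift over $U$. Hence, for any $N$, the vanishing of $\eta$ in $T$ produces a Hasse lift in $M_1(N)$.

\begin{lemma}\label{lem:Hasse}
Let $N$ be tame. Then $\eta=0$ in $\pi_1^eT$ if and only if $M_1(N)$ contains a Hasse lift. For $C=\{1,g\}\subset G$, we have $\bar\eta=0$ in $\pi^C_\sigma T$ if and only if $M_1(N)$ contains a Hasse lift $f$ with $gf=-f$.
\end{lemma}
\begin{proof}
We treat $\bar\eta$. The argument for $\eta$ is the same with the group action omitted.

As $T_U$ is strongly even, $\pi_\sigma^CT_U=0$, and $\pi^C_{1+\sigma}T_U$ is the group of anti-invariant elements of $\pi_2^eT_U$. The homotopy classes of nullhomotopies of $\bar\eta$ in $T_U$ form a torsor under this group.

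The class $v\in\pi_2^e(\S/\bar\eta)$ has degree $\pm2$ on the top cell $S^{1+\sigma}$. So $v$ is anti-invariant, and changing a nullhomotopy by $z$ changes the image of $v$ by $\pm2z$. Since $\pi_2E_U$ is torsionfree, taking the image of $v$ is thus a bijection from classes of nullhomotopies to anti-invariant Hasse lifts in $\pi^e_2T_U$.

By \eqref{eq:MV}, the class $\bar\eta$ vanishes in $T$ if and only if there are nullhomotopies in $T_0$ and $T_\infty$ whose classes agree in $T_{0\infty}$. This means precisely that the corresponding Hasse lifts glue.
\end{proof}

\subsection{The non-equivariant argument}
Until the proof of Theorem \ref{classification}, we assume its conditions (a)--(c). Put $A=\pi_0^eT=\Lambda[\zeta_n]^N$. This is a domain, and $A^H$ is finite \'etale over $\Lambda$ for all $H\subset G$.

Write $T^e_{[0,1]}=\tau_{\leq1}\tau_{\geq0}T^e$. As $\eta=0$, we can use \cite[Proposition 2.9]{Mei} and its proof. They show that $\pi_0$ identifies the space of $E_\infty$-maps $HA\to T^e_{[0,1]}$ with the discrete set of ring endomorphisms of $A$. The identity gives the pullback
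\begin{equation}\label{eq:t}t=\tau_{\geq0}T^e\times_{T^e_{[0,1]}}HA.\end{equation}
This is a connective $E_\infty$-ring with $\pi_1t=0$, and $t\to T^e$ is an isomorphism on $\pi_0$ and on $\pi_i$ for $i\geq2$.

\begin{lemma}\label{lem:Borel}
For every $t'\to T^e$ with these properties, the space of $E_\infty$-maps $t'\to t$ over $T^e$ is contractible. In particular, the $G$-action on $T^e$ lifts uniquely to $t$.
\end{lemma}
\begin{proof}
We have $\tau_{\leq1}t'\simeq HA$. So the space in question is a fiber of the equivalence $\Map(HA,HA)\to\Map(HA,T^e_{[0,1]})$. All these maps $t'\to t$ are equivalences. Hence the space of such $t'\to T^e$ is contractible, and so is its space of homotopy fixed points.
\end{proof}

\subsection{The $G$-equivariant argument}\label{sec:equivariant}
Our first approximation is the connective normed ring
\[R_1=\tau_{\geq0}F(EG_+,t)\longrightarrow T.\]
The cofiber of $F(EG_+,t)\to T$ is $\leq1$. Therefore $\tau_{\geq2}R_1\simeq\tau_{\geq2}T$, and $\pi_\sigma^CR_1\to\pi_\sigma^CT$ is injective for every $C\subset G$ of order $2$. By Lemma \ref{lem:Hasse}, $\bar\eta$ vanishes in $R_1$. The first slice of $R_1$ has trivial underlying spectrum, but we do not know that it vanishes. We will remove it by shrinking $\ul\pi_0R_1$.

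For $H\subset G$, let $\S_{A^H}$ be the \'etale $\S_\Lambda$-algebra realizing $A^H$. The space of $E_\infty$-maps $\S_{A^H}\to t$ is the discrete set $\Hom(A^H,A)$, in which the inclusion is $H$-fixed. We obtain a map $\S_{A^H}\to t^{hH}$, and thus a ring homomorphism
\[s_H\colon A^H\to\pi_0^HR_1\]
that is a section of the restriction. For $L\subset H$, the restriction of $s_H$ to $L$ agrees with $s_L$ on $A^H$.

\begin{lemma}\label{lem:C}
Let $C\subset G$ have order $2$ and let $J$ be the kernel of $\pi_0^CR_1\to A$.
\begin{enumerate}[(a)]
\item Multiplication by $a$ is an isomorphism $\pi_\sigma^CR_1\to J$.
\item The ideal $J$ is nilpotent, so $s_C$ is the only ring section.
\item The transfer and the norm $A\to\pi_0^CR_1$ take values in $s_C(A^C)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from the cofiber sequence $C_+\to S^0\to S^\sigma$ and $\pi_1t=0$.

By (a), a product of $r$ elements of $J$ has the form $a\cdot(a^{r-1}y_1\cdots y_r)$ with $y_i\in\pi_\sigma^CR_1$. The second factor lies in $\pi_\sigma^CR_1\subset\pi_\sigma^CT$. As $T^{tC}=0$, the class $a$ is nilpotent in $T$. So $J$ is nilpotent, and (b) follows because $A^C$ is \'etale.

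For (c), note that $J\cdot\tr(A)=0$ by Frobenius reciprocity. If $C$ acts nontrivially on $A$, then $A$ is \'etale of degree $2$ over $A^C$, so some $b\in A$ has trace $1$. Then $\tr(b)\in1+J$ is a unit. Hence $J=0$ and there is nothing to prove.

Suppose that $C$ acts trivially on $A$. By \eqref{eq:aeta} we have $\tr(b)=s_C(b)\tr(1)=2s_C(b)$. Modulo the ideal $\tr(A)$, both $b\mapsto\Nm(b)$ and $b\mapsto s_C(b)^2$ are ring homomorphisms. They agree modulo the nilpotent ideal $J$, and hence they agree because $A$ is \'etale. So $\Nm(b)\in s_C(b)^2+2s_C(A)$.
\end{proof}

\begin{construction}
Let $\ul F(H)\subset\pi_0^HR_1$ consist of the classes whose restriction to each subgroup $C\subset H$ of order $2$ lies in $s_C(A^C)$. These subrings are preserved by restriction and conjugation. By the double coset formulas and Lemma \ref{lem:C}(c), they are also preserved by transfers and norms. So $\ul F$ is a Tambara subfunctor of $\ul\pi_0R_1$. Using (F3), we define the connective normed ring
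\[R=R_1\times_{H\ul\pi_0R_1}H\ul F.\]
\end{construction}

\begin{prop}\label{prop:model}
The ring $R$ is a connective model for $(N,G)$, and the space of connective models is contractible.
\end{prop}
\begin{proof}
The underlying ring of $R$ is $t$, which has the required homotopy groups by Theorem \ref{thm:slices}. The cofiber of $R\to R_1$ is $H\ul D$, where $\ul D=\ul\pi_0R_1/\ul F$. By construction, $\ul D(H)$ injects into the product of the $\ul D(C)$ over the subgroups $C\subset H$ of order $2$.

We claim that $H\ul D\leq1$. By (F1) we must consider maps from $S^{k\rho_H-1}$ with $k|H|\geq3$. For $k\geq2$ this sphere is $1$-connective. For $k=1$ it is connective, and $[S^{\rho_H-1},H\ul D]^H$ injects into $\ul D(H)$. The image restricts to zero on every $C$, since $S^{\rho_H-1}$ is $1$-connective for proper subgroups of $H$. This proves the claim.

Consequently $\tau_{\geq2}R\simeq\tau_{\geq2}R_1\simeq\tau_{\geq2}T$, and Theorem \ref{thm:slices} applies to the slices in degrees at least $2$. By Lemma \ref{lem:C}(a), the composite
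\[\pi_\sigma^CR_1\to\pi_\sigma^CH\ul D\xrightarrow{a}\ul D(C)\]
is injective. As $\pi^C_{1+\sigma}H\ul D=0$, we get $\pi_\sigma^CR=0$. So $\tau_1R=0$ by Proposition \ref{prop:criterion}. Finally $s_H(A^H)\subset\ul F(H)$, so $\tau_0R\simeq H\ul A$ by (F2). Thus $R$ is strongly even.

Let $R'\to T$ be any connective model. By (F3) and Lemma \ref{lem:Borel}, the space of normed maps $R'\to R_1$ over $T$ is contractible. For $C$ of order $2$, strong evenness and (F1) give $\pi_0^CR'\cong A^C$. So $\pi_0^CR'\to\pi_0^CR_1$ is a ring section, and it equals $s_C$ by Lemma \ref{lem:C}(b). Hence $\ul\pi_0R'$ maps into $\ul F$, and the space of normed maps $R'\to R$ over $T$ is contractible as well.

Such a map is an underlying equivalence between strongly even spectra. It is therefore an equivalence on all slices, and hence an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
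By Proposition \ref{prop:model}, it remains to show that the conditions are necessary. Suppose that a connective model exists. Then $\eta$ and $\alpha_1$ vanish in it, as does $\bar\eta$ for every subgroup of order $2$. So they all vanish in $T$. By Lemma \ref{lem:Hasse} it suffices to show that $N$ is tame.

Otherwise, \eqref{eq:Sylow} leaves two possibilities. The first is that $\frac12\notin\Lambda$ and $-1\in N$. Then $M_1(N)=0$ contains no Hasse lift, which contradicts $\eta=0$. The second is that a subgroup $C_3\subset N$ fixes a point $x$ of characteristic $3$. Then there is a ring map $T^e\to E_x^{hC_3}$. But $\alpha_1$ is nonzero in the target, by Theorem \ref{thm:input}(b) and Lemma \ref{lem:split}.
\end{proof}

\section{Existence and non-existence}
It remains to see when the conditions of Theorem \ref{classification} hold. From now on $\Lambda=\Z[\frac1n]$.

\subsection{All standard levels have connective models}\label{sec:standard}
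The level $\Gamma(n)$ corresponds to $N=1$ and $K=\GL_2(\Z/n)$. The level $\Gamma_1(n)$ corresponds to $N=\left(\begin{smallmatrix}1&*\\0&*\end{smallmatrix}\right)$ and $K=\left(\begin{smallmatrix}*&*\\0&*\end{smallmatrix}\right)$. Here $G=(\Z/n)^\times$ is represented by the scalar matrices.

\begin{proof}[Proof of Theorem \ref{main}]
For $n=2$ we pass to the preimages of $N$ and $K$ at level $4$. All stabilizers lie in $\SL_2$, and in both cases $N\cap\SL_2$ has order invertible in $\Lambda$. So $N$ is tame. For even $n$ the remaining conditions are vacuous, so let $n$ be odd.

For each prime $\ell\mid n$ there is a Hasse lift $f_\ell$ for $\Gamma_1(\ell)$, since $\eta=0$ in $\Tmf_1(\ell)$ by \cite[Theorem 1.1]{Mei}. Its pullback to level $n$ gives condition (b).

An involution $g$ in $(\Z/n)^\times$ or in $\SL_2(\Z/n)$ is $\pm1$ modulo each prime power dividing $n$. So $g\equiv-1\pmod\ell$ for some $\ell\mid n$, and then $gf_\ell=-f_\ell$. If $g\in\GL_2(\Z/n)$ is an involution with $\det g\neq1$, choose $b\in\Lambda[\zeta_n]$ with $b+gb=1$. Then $bf_\ell-g(bf_\ell)$ is an anti-invariant Hasse lift. This gives (c), and Theorem \ref{classification} applies.
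\end{proof}

For $n\geq3$, the restriction of $\tmf_1(n)$ to $\{\pm1\}$ is Meier's $C_2$-spectrum, by the uniqueness in \cite[Proposition 2.21]{Mei}. The definition $\tmf_0(3)=\tmf_1(3)^{C_2}$ of \cite{HM} now extends to every level.

\begin{cor}\label{cor:tmf0}
For $n\geq3$ put $\tmf_0(n)=\tmf_1(n)^{(\Z/n)^\times}$. This is a connective $E_\infty$-algebra over $\tmf[\frac1n]$ and is perfect as a module. The map $\pi_i\tmf_0(n)\to\pi_i\Tmf_0(n)$ is bijective for $i\geq2$. For $i=1$ it is injective, and its image is the kernel of $\pi_1\Tmf_0(n)\to\pi_1\Tmf_1(n)$.
\end{cor}
\begin{proof}
As $\tau_{\leq1}\tmf\simeq\tau_{\leq1}\S$, the pullback \eqref{eq:t} shows that $\tmf\to T^e$ has a contractible space of lifts to $t$. This gives a map $\tmf\to R_1^G$. It factors through $R^G$ because $\pi_0\tmf=\Z$.

The cofiber of $R\to\tau_{\geq0}T$ is $\tau_1T$, whose fixed points have homotopy only in degrees $0$ and $1$. By Lemma \ref{lem:pi1}, $\pi_1^G\tau_1T$ injects into $\pi_1\Tmf_1(n)$. This gives the claims about homotopy groups.

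The group $\pi_0^G\tau_1T$ is a quotient of $\pi_0\Tmf_0(n)$. So the fiber of $\tmf_0(n)\to\tau_{\geq0}\Tmf_0(n)$ has finitely many nonzero homotopy groups, all finitely generated over $\Lambda$. By \cite[Theorem 4.4]{Mei}, every module with such a map to $\tau_{\geq0}\Tmf_0(n)$ is perfect.
\end{proof}

We do not claim that $\pi_0\tmf_0(n)\to\pi_0\Tmf_0(n)$ is always injective.

\subsection{Not all tame levels have connective models}
Let $n=905=5\cdot181$. Let $\chi$ be the character modulo $5$ with $\chi(2)=i$, and let $\varepsilon$ be the quadratic character modulo $181$. Then $\psi=\chi\varepsilon$ is primitive and odd of order $4$.

For $D\subset(\Z/n)^\times$, let $N_D$ be the group of upper triangular matrices with upper left entry in $D$. Suppose that $-1\notin D$. As $x^2+x+1$ has no root modulo $5$, the corresponding congruence subgroup $\Gamma_D$ is then torsionfree and $N_D$ is tame.

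\begin{lemma}\label{lem:L}
We have $\frac12L(0,\psi)=4i$.
\end{lemma}
\begin{proof}
We start from $L(0,\psi)=-\sum_{0<b<n}\psi(b)\frac bn$. Write $b\equiv181u+5w$ with $0<u<5$ and $0<w<181$. As $\chi(181)=\varepsilon(5)=1$, we have $\psi(b)=\chi(u)\varepsilon(w)$. Moreover $\frac bn$ is the fractional part of $\frac u5+\frac w{181}$. The terms linear in $u$ or $w$ sum to zero, which leaves the sum of $\chi(u)\varepsilon(w)$ over the pairs with $\frac u5+\frac w{181}>1$. Since $\varepsilon$ is even,
\[L(0,\psi)=\sum_{u=1}^4\chi(u)S_u=2(S_1+iS_2),\qquad S_u=\sum_{0<w<181u/5}\varepsilon(w).\]
The quadratic residues modulo $181$ between $1$ and $36$ are the $18$ numbers
\[1,3,4,5,9,11,12,13,14,15,16,20,25,27,29,33,34,36.\]
Those between $37$ and $72$ are the $20$ numbers
\[37,38,39,42,43,44,45,46,48,49,52,55,56,59,60,62,64,65,67,70.\]
Hence $S_1=0$ and $S_2=4$.
\end{proof}

\begin{thm}\label{thm:905}
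\begin{enumerate}[(1)]
\item For $D=\ker\psi$, there is no Hasse lift in $M_1(N_D)$. So $\eta\neq0$ in $\Tmf(\Gamma_D)$, and no even ring spectrum admits a ring map to $\Tmf(\Gamma_D)$.
\item For $D'=\ker\chi\cap\ker\varepsilon$, the group $N_{D'}$ has a connective model for the trivial group, but not for $G=(\Z/n)^\times/D'$.
\end{enumerate}
\end{thm}
\begin{proof}
Fix a $2$-adic valuation $\operatorname{val}$ on $\overline\Q$ with $\operatorname{val}(1-i)=1$. Suppose that $f\in M_1(N_D)$ is a Hasse lift, and choose $d$ with $\psi(d)=i$. Then $\langle d\rangle f$ is a Hasse lift as well, so both forms have $q$-expansion congruent to $1$ modulo $2$. Since $\langle d\rangle^2f=-f$, the form
\[h=\frac{f-i\langle d\rangle f}{1-i}\]
lies in the space $M_1(n,\psi)$ of classical forms with character $\psi$. Its constant term is a $2$-adic unit, and
\begin{equation}\label{eq:val}\operatorname{val}(a_r(h))\geq1\quad\text{for all }r\geq1.\end{equation}
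Property \eqref{eq:val} is preserved by the Hecke operators $T_\ell$ for primes $\ell\nmid n$, because $a_r(T_\ell h)=a_{r\ell}(h)+\psi(\ell)a_{r/\ell}(h)$.

As $\psi$ is primitive, $M_1(n,\psi)$ has a basis consisting of cuspidal newforms and the two normalized Eisenstein series $E_{1,\psi}$ and $E_{\chi,\varepsilon}$ \cite[Sections 4.8 and 5.8]{DiSh}. Only $E_{1,\psi}$ has a nonzero constant term, namely $\frac12L(0,\psi)$. By Lemma \ref{lem:L}, the coefficient $\beta$ of $E_{1,\psi}$ in $h$ has valuation $-4$. We will find an integral polynomial in the $T_\ell$ that kills the other basis elements and whose eigenvalue on $E_{1,\psi}$ has valuation $4$.

We have $\chi(7)=i$ and $\varepsilon(7)=-1$. So $T_7$ has eigenvalue $1-i$ on $E_{1,\psi}$ and $i-1$ on $E_{\chi,\varepsilon}$. The operator $T_7(T_7+1-i)$ therefore kills $E_{\chi,\varepsilon}$ and every newform with $a_7=0$. Its eigenvalue on $E_{1,\psi}$ is $-4i$, of valuation $4$.

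Next let $\phi$ be a newform with $\operatorname{val}(a_\ell(\phi)-1-\psi(\ell))>0$ for all $\ell\nmid n$. We claim that $a_7(\phi)=0$. By Deligne and Serre \cite[Th\'eor\`emes 4.1 and 4.6]{DeSe}, there is an irreducible two-dimensional Artin representation $V$ of conductor $n$ and determinant $\psi$ whose Frobenius traces are the $a_\ell(\phi)$. By the Chebotarev density theorem, all eigenvalues of elements of its image reduce to $1$. So the image is a $2$-group, and $V$ is induced from a quadratic field $F$ in which only $5$ and $181$ can ramify.

The inertia group at $5$ acts on $V$ by $1\oplus\chi$, which is not invariant under twisting by $\chi^2$. So $5$ is unramified in $F$, and $F=\Q(\sqrt{181})$. As $7$ is inert in this field, $a_7(\phi)=0$.

For each remaining newform $\phi$, there is a prime $\ell\nmid n$ such that $T_\ell-a_\ell(\phi)$ acts on $E_{1,\psi}$ by a $2$-adic unit. Apply the product of these operators and $T_7(T_7+1-i)$ to $h$. The result is a unit multiple of $4\beta E_{1,\psi}$, whose first coefficient has valuation $0$. This contradicts \eqref{eq:val}. Together with Lemma \ref{lem:Hasse}, this proves (1).

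For (2), we have $\Gamma_{D'}\subset\Gamma_1(5)$, so conditions (a) and (b) of Theorem \ref{classification} hold. Let $g\in G$ be the involution with $\chi(g)=1$ and $\varepsilon(g)=-1$. The group $D$ is generated by $D'$ and $-g$. So a weight $1$ form for $\Gamma_{D'}$ with $gf=-f$ lies in $M_1(N_D)$. By (1), condition (c) fails.
\end{proof}

The theorem does not conflict with \cite[Theorem 2.12]{Mei}. The notion of tameness used there requires $|D|$ to be odd when $2$ is not inverted. Part (1) shows that this requirement cannot be weakened to torsionfreeness of $\Gamma_D$.

\end{document}
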